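\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\dgmod}{\mathcal{C}_{\mathrm{dg}}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\REnd}{\mathbb{R}End}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}

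\begin{document}
\title[A short proof of derived standardization]{A short proof of the standardization theorem for derived standardly stratified algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adachi and Tsukamoto that higher standardizable sets produce proper derived standardly stratified algebras, and that all basic ones are produced in this way. Suitably ordered, the non-negative shifts of such a set satisfy the orthogonality relations of an ordinary standardizable set. One maximality argument then yields the indecomposable summands of the associated silting object directly. No idempotent completion, closure under direct summands or general silting theory is needed. Ringel duality follows by passing to the opposite dg category.
\end{abstract}

\maketitle

\section{Introduction}

Dlab and Ringel \cite{DR92} showed how to build a quasi-hereditary algebra from an ordered family of objects that behave like standard modules. Their method, called standardization, was adapted to standardly stratified algebras in \cite{ES03}, and to triangulated and extriangulated categories in \cite{MS16,AT24}. Recently, Adachi and Tsukamoto \cite{AT26} obtained a version whose output is a connective dg algebra.

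The purpose of this note is to simplify the proof of their standardization theorem. We first recall their two basic notions. Let $(\Lambda,\leq)$ be a finite totally ordered set. For a family $\Theta=(\Theta(i))_{i\in\Lambda}$ in a triangulated category $\T$, write $\Theta(>i)$ for the subfamily indexed by $j>i$. Write $\F^{\geq0}(\Theta)$ for the extension closure of the objects $\Theta(j)[s]$ with $s\geq0$.

\begin{definition}[{\cite[Definition 2.1]{AT26}}]
The family $\Theta$ is a \emph{higher standardizable set} if
\begin{enumerate}
\item[(S1)] each ring $\End(\Theta(i))$ is local;
\item[(S2)] $\Hom(\Theta(i),\Theta(i)[r])=0$ whenever $r>0$;
\item[(S3)] $\Hom(\Theta(i),\Theta(j)[r])=0$ whenever $i>j$ and $r\in\ZZ$.
\end{enumerate}
Condition (HF) asks that each space $\bigoplus_{r\in\ZZ}\Hom(\Theta(i),\Theta(j)[r])$ be finite-dimensional.
\end{definition}

\begin{definition}[{\cite[Definition 3.1]{AT26}}]
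Let $A$ be a connective dg algebra and $\PP=(P(i))_{i\in\Lambda}$ a family in $\D(A)$ with $\add\bigoplus_iP(i)=\add A$. Then $A$ is \emph{derived standardly stratified} for $(\PP,\leq)$ if there are \emph{defining triangles} $K(i)\to P(i)\to\Delta(i)\to K(i)[1]$ such that $\Delta=(\Delta(i))_{i\in\Lambda}$ satisfies (S1) and (S3), and $K(i)\in\F^{\geq0}(\Delta(>i))$ for every $i$.
\end{definition}

Let us call a triangle $K\to Q\xto{\alpha}\Theta(i)\to K[1]$ \emph{projective} if
\begin{enumerate}
\item[(P1)] $K\in\F^{\geq0}(\Theta(>i))$;
\item[(P2)] $\Hom(Q,\Theta(j)[r])=0$ for all $j\in\Lambda$ and $r>0$.
\end{enumerate}
Condition (P2) is equivalent to $\Hom(Q,Y[r])=0$ for all $Y\in\F^{\geq0}(\Theta)$ and $r>0$. We call the triangle \emph{minimal} if $\alpha$ is right minimal, that is, if every $\varphi\in\End(Q)$ with $\alpha\varphi=\alpha$ is invertible.

The following is \cite[Theorem 1.2]{AT26}, together with the construction on which its statement rests \cite[Lemma 2.4, Proposition 2.5, Remark 2.8]{AT26}.

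\begin{theorem}[Propositions \ref{prop:exist} and \ref{prop:unique}, Theorem \ref{thm:std}]\label{thm:main}
Let $\E$ be a pretriangulated dg category, and let $\Theta$ be a higher standardizable set in $\T=H^0(\E)$ satisfying \textup{(HF)}.
\begin{enumerate}
\item For each $i$ there is a minimal projective triangle $K_\Theta(i)\to P_\Theta(i)\to\Theta(i)\to K_\Theta(i)[1]$, unique up to isomorphism. The sum $P_\Theta=\bigoplus_iP_\Theta(i)$ is a basic silting object of $\thick(\Theta)$.
\item The dg algebra $\End_\E(P_\Theta)$ is proper, and it is derived standardly stratified for the family $(\Hom_\E(P_\Theta,P_\Theta(i)))_{i\in\Lambda}$ and the order $\leq$.
\item Up to quasi-isomorphism, this construction gives all basic proper derived standardly stratified algebras.
\end{enumerate}
\end{theorem}

Applying this to $\E^{\op}$, we also recover the Ringel duality of \cite[Theorem 1.3]{AT26}, a dg version of \cite{R91}; see Theorem \ref{thm:ringel}. The results of \cite{AT26} on smoothness and on acyclic quivers are not treated here.

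The proof in \cite{AT26} builds projective triangles by two nested inductions, following the construction of Casals and Christ for exceptional collections \cite[Appendix A]{CC26}. The resulting objects may be decomposable. To extract $P_\Theta$ from them, it shows that the filtered subcategories are closed under direct summands, using \cite{IY18}, and that $\thick(\Theta)$ is idempotent complete, using \cite{BS01}. It then passes to right minimal versions in this Krull--Schmidt category. Part (3) further uses a result of \cite{AI12} on summands of silting objects. A related approach glues co-$t$-structures or silting objects along recollements \cite{LVY14,SZ18,AH20}. In \cite{AH20} the indecomposable objects are again obtained by splitting off summands.

Our argument never creates a superfluous summand, so none of these tools is required. It rests on arranging the shifts of $\Theta$, for $\Lambda=\{1<\dots<n\}$, in the single chain
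\[
\cdots<\Theta(1)[1]<\Theta(1)<\cdots<\Theta(2)[1]<\Theta(2)<\cdots\cdots<\Theta(n)[1]<\Theta(n).
\]
Along this chain the classical relations for $\Hom$ and $\mathrm{Ext}^1$ hold, and there is no infinite ascending sequence. Hence minimal universal extensions terminate, and they keep the endomorphism ring local at each step.

The use of this chain is our contribution; the other ingredients are known. Keeping objects indecomposable under universal extensions is a classical device \cite{DR92,ES03}. The closest earlier statement of this kind is \cite[Theorem 5.9]{MS16}. It does not apply to our chain, which is infinite and has nonzero extensions of degree $-1$. Sorting the shifts of one object by degree is familiar from co-$t$-structures; see \cite[Section 2]{AH20}. The elementary Lemmas \ref{lem:basic} and \ref{lem:yoneda} are also used in \cite{AT26}, and the second is due to Keller \cite{K94}. We prove everything that we use, apart from basic facts on rings, triangulated categories and dg modules.

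\subsection*{Notation and convention}
Everything is linear over a field $\kk$, gradings are cohomological, and modules are right modules. For classes $\mathcal X,\mathcal Y$ in $\T$, the class $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The operation $*$ is associative by the octahedral axiom. Extension closures contain $0$, and no direct summands are added to them. We define $\F^{\leq0}$ like $\F^{\geq0}$, using shifts $s\leq0$. An object $P$ is \emph{silting} in $\thick(P)$ if $\Hom(P,P[r])=0$ for $r>0$. It is \emph{basic} if it is a finite sum of pairwise non-isomorphic objects with local endomorphism rings. A nonzero ring is local precisely when, for each element $\varphi$, one of $\varphi$ and $1-\varphi$ is invertible.

A dg algebra $A$ is \emph{connective} if $H^{>0}(A)=0$, and \emph{proper} if $H^*(A)$ is finite-dimensional. A proper $A$ is \emph{basic} if the algebra $H^0(A)$ is basic. We write $\dgmod(A)$ for the dg category of dg modules, $\D(A)$ for the derived category, and $\per A=\thick(A)\subseteq\D(A)$. The homotopically projective dg modules lying in $\per A$ form a pretriangulated dg category $\E_A$, and we identify $H^0(\E_A)$ with $\per A$ \cite[3.1 and 4.1]{K94}. Isomorphic objects of $H^0(\E)$ have quasi-isomorphic dg endomorphism algebras, so $P_\Theta$ may be represented by any object in its isomorphism class.

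\section{Standardization in triangulated categories}

In this section we prove Theorem \ref{thm:main}(1). Here $\T$ is an arbitrary triangulated category.

\subsection{Minimal universal extensions}

We start with two consequences of (P1). They do not require (S2), which will matter in Section \ref{sec:dg}.

\begin{lemma}\label{lem:basic}
Let $\Theta$ satisfy \textup{(S1)} and \textup{(S3)}.
\begin{enumerate}
\item If $K\to Q\xto{\alpha}\Theta(i)\to K[1]$ satisfies \textup{(P1)}, then composition with $\alpha$ is a bijection $\Hom(\Theta(i),\Theta(i)[r])\to\Hom(Q,\Theta(i)[r])$ for all $r$. In particular, $\alpha\neq0$.
\item If $K_i\to Q_i\to\Theta(i)\to K_i[1]$ satisfies \textup{(P1)} for each $i$, then $\F^{\geq0}((Q_i)_i)=\F^{\geq0}(\Theta)$. In particular, $\thick(\bigoplus_iQ_i)=\thick(\Theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (S3), there are no nonzero morphisms from $K$ to any shift of $\Theta(i)$.

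(2) One inclusion follows from $Q_i\in K_i*\Theta(i)$. The other follows from $\Theta(i)\in Q_i*K_i[1]$ by descending induction on $i$.
\end{proof}

The next lemma is the only extension step that we need.

\begin{lemma}\label{lem:step}
Let $X,Y\in\T$ have local endomorphism rings. Suppose that $\Hom(Y,X)=0$ and that $M=\Hom(X,Y[1])$ is finite-dimensional. Then there is a triangle
\[
Y^d\xto{u}X'\xto{v}X\xto{f}Y^d[1]
\]
such that every element of $M$ factors through $f$, and $\End(X')$ is local or zero.
\end{lemma}
\begin{proof}
Regard $M$ as a left module over $E=\End(Y)$, and let $J$ be the radical of $E$. Choose $f_1,\dots,f_d\in M$ giving a basis of $M/JM$ over the division ring $E/J$, and let $f$ have these components. They generate $M$ by Nakayama's lemma, which is the factorization property.

Let $\varphi\in\End(X')$. Since $\Hom(Y,X)=0$, we have $v\varphi u=0$, so $\varphi$ extends to an endomorphism $(\psi,\varphi,\chi)$ of the triangle. Replacing this by $(1-\psi,1-\varphi,1-\chi)$ if necessary, we may assume that $\chi\in\End(X)$ is invertible. Then $f_1\chi,\dots,f_d\chi$ give another basis of $M/JM$. The equation $\psi[1]f=f\chi$ says that the matrix $\psi\in M_d(E)$ carries the first basis to the second. Thus $\psi$ is invertible modulo $J$, and hence invertible. By the five lemma, so is $\varphi$.
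\end{proof}

\subsection{Existence and uniqueness of projective triangles}

Let $\Theta$ be a higher standardizable set satisfying (HF). By the long exact sequences, $\bigoplus_r\Hom(X,Y[r])$ is finite-dimensional for all $X,Y\in\thick(\Theta)$.

For $a=(j,s)$ in $\Omega=\Lambda\times\ZZ_{\geq0}$, put $Y_a=\Theta(j)[s]$. Order $\Omega$ totally by
\[
(j,s)<(j',s')\quad\Longleftrightarrow\quad j<j',\ \text{ or }\ j=j'\text{ and }s>s'.
\]
Every non-empty subset of $\Omega$ has a greatest element, and $(j,s)>(i,0)$ if and only if $j>i$. Conditions (S2) and (S3) give
\begin{equation}\label{eq:classical}
\Hom(Y_a,Y_b)=0\quad(a>b),\qquad\Hom(Y_a,Y_b[1])=0\quad(a\geq b).
\end{equation}

\begin{proposition}\label{prop:exist}
For each $i\in\Lambda$, there is a projective triangle
\begin{equation}\label{eq:P}
K_\Theta(i)\to P_\Theta(i)\xto{\alpha_i}\Theta(i)\to K_\Theta(i)[1]
\end{equation}
in which $\End(P_\Theta(i))$ is local.
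\end{proposition}
\begin{proof}
Consider the pairs $(X,a)$, with $a\geq(i,0)$ in $\Omega$, such that
\begin{enumerate}
\item[(a)] $X\in\F^{\geq0}(\Theta(>i))*\Theta(i)$, and $\End(X)$ is local;
\item[(b)] $\Hom(X,Y_c[1])=0$ for all $c\leq a$;
\item[(c)] $\Hom(Y_c,X)=0$ for all $c>a$.
\end{enumerate}
By \eqref{eq:classical}, $(\Theta(i),(i,0))$ is such a pair. Choose a pair with $a$ as large as possible. It suffices to show that $\Hom(X,Y_c[1])=0$ for all $c\in\Omega$, since this is (P2) for $X$.

Suppose not. By (HF), only finitely many of these spaces are nonzero, so there is a least $b$ with $\Hom(X,Y_b[1])\neq0$. By (b) we have $b>a$, so (c) allows us to apply Lemma \ref{lem:step} to $X$ and $Y_b$. We obtain a triangle $Y_b^d\to X'\to X\to Y_b^d[1]$. We check (a)--(c) for $(X',b)$, which contradicts the choice of $a$.

(a) Since $b>(i,0)$, we have $Y_b^d\in\F^{\geq0}(\Theta(>i))$. Associativity of $*$ gives $X'\in\F^{\geq0}(\Theta(>i))*\Theta(i)$. Then $X'\neq0$ by Lemma \ref{lem:basic}(1), so $\End(X')$ is local by Lemma \ref{lem:step}.

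(b) For $c\leq b$, consider the exact sequence
\[
\Hom(Y_b^d,Y_c)\to\Hom(X,Y_c[1])\to\Hom(X',Y_c[1])\to\Hom(Y_b^d,Y_c[1]).
\]
The last term vanishes by \eqref{eq:classical}. The first map is surjective: for $c<b$ its target is zero, and for $c=b$ this is Lemma \ref{lem:step}. Hence the third term vanishes.

(c) For $c>b$, both $\Hom(Y_c,Y_b^d)$ and $\Hom(Y_c,X)$ vanish, and so does $\Hom(Y_c,X')$.
\end{proof}

Fix triangles \eqref{eq:P} and put $P_\Theta=\bigoplus_iP_\Theta(i)$. We now compare them with arbitrary projective triangles.

\begin{proposition}\label{prop:unique}
The objects just constructed have the following properties.
\begin{enumerate}
\item Up to isomorphism, \eqref{eq:P} is the unique minimal projective triangle for $\Theta(i)$.
\item $P_\Theta$ is a basic silting object of $\thick(\Theta)$.
\item For any projective triangles $K_i\to Q_i\xto{\beta_i}\Theta(i)\to K_i[1]$ $(i\in\Lambda)$, the object $Q=\bigoplus_iQ_i$ satisfies $\add Q=\add P_\Theta$.
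\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $\alpha_i\varphi=\alpha_i$, then $1-\varphi$ is not invertible because $\alpha_i\neq0$, so $\varphi$ is invertible. Thus \eqref{eq:P} is minimal. Given another projective triangle as in (3), conditions (P1) and (P2) provide $s\colon P_\Theta(i)\to Q_i$ and $t\colon Q_i\to P_\Theta(i)$ with $\beta_is=\alpha_i$ and $\alpha_it=\beta_i$. Then $ts$ is invertible, so $P_\Theta(i)$ is a direct summand of $Q_i$. If $\beta_i$ is right minimal, then $st$ is invertible too, and $s$ extends to an isomorphism of triangles.

(2) The silting property follows from (P2) and Lemma \ref{lem:basic}(2). For $i<j$, we have $\Hom(P_\Theta(j),\Theta(i))=0$ by (P1) and (S3), whereas $\alpha_i\neq0$. Hence $P_\Theta(i)\not\cong P_\Theta(j)$.

(3) The proof of (1) gives $P_\Theta\in\add Q$. For the converse, we claim that every morphism $g\colon Q\to X$ with $X\in\F^{\geq0}(\Theta)$ factors through $\add P_\Theta$. Taking $g=\id_Q$ then finishes the proof.

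The claim is clear for $X=P_\Theta(j)[r]$ with $r\geq0$, since $g=0$ when $r>0$. By Lemma \ref{lem:basic}(2), it remains to pass to extensions. Let $X'\to X\xto{v}X''\to X'[1]$ be a triangle in which $X',X''\in\F^{\geq0}(\Theta)$ satisfy the claim. Write $vg=hp$ with $p\colon Q\to P'$ and $P'\in\add P_\Theta$. As $\Hom(P',X'[1])=0$, we have $h=vh'$ for some $h'$. Now $g-h'p$ factors through $X'$, and hence through $\add P_\Theta$. Therefore $g$ also factors through $\add P_\Theta$.
\end{proof}

\section{Derived standardly stratified algebras}\label{sec:dg}

In this section we transfer the triangles \eqref{eq:P} to dg modules. This completes the proof of Theorem \ref{thm:main} and gives Ringel duality.

\subsection{The standardization theorem}

Let $\E$ be a pretriangulated dg category and $\T=H^0(\E)$.

\begin{lemma}[cf.\ {\cite[4.2]{K94}}]\label{lem:yoneda}
For $P\in\E$, put $A=\End_\E(P)$ and $F=\Hom_\E(P,-)\colon\E\to\dgmod(A)$. If $X\in\thick(P)$, then $FX\in\E_A$, and
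\[
\Hom_\E(X,Y)\to\Hom_{\dgmod(A)}(FX,FY)
\]
is a quasi-isomorphism for every $Y\in\E$. Hence $F$ induces a fully faithful triangle functor $\thick(P)\to\per A$.
\end{lemma}
\begin{proof}
For $X=P$, we have $FX=A$ and the map is an isomorphism. The dg functor $F$ induces a triangle functor on homotopy categories. By the five lemma, the objects $X$ with the two stated properties therefore form a thick subcategory of $\T$.
\end{proof}

\begin{theorem}\label{thm:std}
The construction $\Theta\mapsto\End_\E(P_\Theta)$ has the following properties.
\begin{enumerate}
\item Let $\Theta$ be a higher standardizable set in $\T$ satisfying \textup{(HF)}, and put $F=\Hom_\E(P_\Theta,-)$. Then $A=\End_\E(P_\Theta)$ is basic, proper, and derived standardly stratified for $((FP_\Theta(i))_i,\leq)$. The images of \eqref{eq:P} under $F$ are defining triangles.
\item Let $A$ be a basic proper derived standardly stratified algebra, with defining triangles $K(i)\to P(i)\to\Delta(i)\to K(i)[1]$. Then $\Delta$ is a higher standardizable set in $\per A$ satisfying \textup{(HF)}, and $P_\Delta\cong A$. Hence $A$ is quasi-isomorphic to $\End_{\E_A}(P_\Delta)$.
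\end{enumerate}
\end{theorem}
\begin{proof}
(1) We have $H^r(A)=\Hom_\T(P_\Theta,P_\Theta[r])$. So $A$ is connective and basic by Proposition \ref{prop:unique}(2), and proper by (HF). Clearly $\bigoplus_iFP_\Theta(i)\cong A$. By Lemma \ref{lem:yoneda}, $F$ is a fully faithful triangle functor on $\thick(P_\Theta)=\thick(\Theta)$. It therefore preserves (S1), (S3) and (P1), which are the conditions on defining triangles.

(2) The defining triangles satisfy (P1), so Lemma \ref{lem:basic}(2) gives $\Delta(j)\in\F^{\geq0}(\PP)$. Hence $\Delta(j)\in\per A$, and (HF) holds because $A$ is proper. Since $A$ is connective, we also get $H^{>0}(\Delta(j))=0$. As $P(i)\in\add A$, this gives (P2) for the defining triangles. Now (S2) follows from Lemma \ref{lem:basic}(1).

Proposition \ref{prop:unique}(3) yields $\add P_\Delta=\add\bigoplus_iP(i)=\add A$. The functor $H^0$ is fully faithful on $\add A$, and it sends $P_\Delta$ to a basic projective generator over the basic finite-dimensional algebra $H^0(A)$. Thus $P_\Delta\cong A$. Finally, $\End_{\E_A}(A)=A$.
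\end{proof}

\subsection{Ringel duality}

The shift of $\T^{\op}=H^0(\E^{\op})$ is $[-1]$. So a higher standardizable set $\Theta$ in $\T$ is also one in $\T^{\op}$ for the order $\leq^{\op}$, and (HF) is unchanged. Read in $\T$, its projective triangles in $\T^{\op}$ are the triangles $\Theta(i)\to I_i\to C_i\to\Theta(i)[1]$ with
\[
C_i\in\F^{\leq0}(\Theta(<i))\quad\text{and}\quad\Hom(X,I_i[r])=0\quad(X\in\F^{\leq0}(\Theta),\ r>0).
\]
Following \cite[Definition 2.9]{AT26}, a sum $\bigoplus_iI_i$ of such middle terms is called a \emph{characteristic silting object}.

\begin{theorem}\label{thm:ringel}
Let $A$ be a basic proper derived standardly stratified algebra for $(\PP,\leq)$.
\begin{enumerate}
\item There is a characteristic silting object $T=\bigoplus_iT(i)$ in $\per A$ such that $R=\REnd_A(T)^{\op}$ is basic, proper, and derived standardly stratified for $((\RHom_A(T(i),T))_i,\leq^{\op})$.
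\item The object $T'=\RHom_A(A,T)$ is a characteristic silting object in $\per R$, and $A$ is quasi-isomorphic to $\REnd_R(T')^{\op}$. The functors $\RHom_A(-,T)$ and $\RHom_R(-,T')$ are mutually quasi-inverse contravariant triangle equivalences between $\per A$ and $\per R$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{thm:std}(2), $\Delta$ is a higher standardizable set satisfying (HF), and $\thick(\Delta)=\per A$. Apply Theorem \ref{thm:std}(1) to $\E_A^{\op}$, $\Delta$ and $\leq^{\op}$. This gives $T$ and $R=\End_{\E_A}(T)^{\op}$. The role of $F$ is played by $G=\Hom_{\E_A}(-,T)$, which computes $\RHom_A(-,T)$. The defining triangles of $R$ end in the objects $G\Delta(i)$.

(2) By Lemma \ref{lem:yoneda}, $G\colon(\per A)^{\op}\to\per R$ is fully faithful. Its essential image contains $R$, and is thick because $\per A$ is idempotent complete. So $G$ is an equivalence. Being contravariant, it turns the projective triangles for $(\Delta,\leq)$ into projective triangles in $(\per R)^{\op}$ for $(G\Delta,\leq)$. Hence $T'=GA\cong\bigoplus_iGP_\Delta(i)$ is a characteristic silting object for $(G\Delta,\leq^{\op})$.

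For $X\in\E_A$, Lemma \ref{lem:yoneda} also shows that $GX$ is homotopically projective and that
\[
X=\Hom_{\E_A}(A,X)\longrightarrow\Hom_{\dgmod(R)}(GX,GA)=\RHom_R(GX,T')
\]
is a quasi-isomorphism. This map is induced by the dg functor $G$. So for $X=A$ it is a morphism of dg algebras $A\to\REnd_R(T')^{\op}$, and in general it is $A$-linear and natural in $X$. Thus $\RHom_R(-,T')$ is quasi-inverse to $G$.
\end{proof}

\end{document}
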